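\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\To}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the tight colored Tverberg theorem\\ for maps to manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
Let $r$ be a prime, let $N=(d+1)(r-1)$, and color the vertices of the simplex $\Delta_N$ using each color at most $r-1$ times. Blagojevi\'c, Matschke and Ziegler showed that every continuous map from $\Delta_N$ to a $d$-manifold sends some $r$ disjoint rainbow faces to sets with a common point.

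We give a short proof that uses only ordinary homology. Its main step is to average chains over the color-preserving permutations of the vertices. This replaces the usual join of chessboard complexes by a join of skeleta of simplices, which is as highly connected as the configuration space of the uncolored problem. The proof treats all colorings and all topological manifolds at once, and it does not assume the Euclidean case.
\end{abstract}

\section{Introduction}

In 2009, working on a conjecture of B\'ar\'any and Larman \cite{BL92}, Blagojevi\'c, Matschke and Ziegler \cite{BMZ15} added color constraints to the topological Tverberg theorem of B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS81}. Later they replaced the target $\RR^d$ by an arbitrary manifold.

\begin{theorem}[{Tight colored Tverberg theorem for manifolds \cite[Theorem 1.2]{BMZ11b}}]
\label{thmMain}
Let $r$ be a prime, $d\ge1$, and $N:=(d+1)(r-1)$. Suppose that the vertex set $V$ of the $N$-simplex $\Delta_N$ is partitioned into color classes $C_1,\dots,C_m$ with $|C_i|\le r-1$.

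If $f:\Delta_N\to M$ is a continuous map to a $d$-dimensional manifold, then there are pairwise disjoint rainbow faces $F_1,\dots,F_r$ of $\Delta_N$ with $f(F_1)\cap\dots\cap f(F_r)\neq\emptyset$.
\end{theorem}

Here a face is \emph{rainbow} if it has at most one vertex in each color class. Manifolds are topological. They may have boundary, and they need not be compact or orientable. The case in which all color classes are singletons is due to Volovikov \cite{Vol96}.

\smallskip

We know of two proofs of Theorem~\ref{thmMain}, both in \cite{BMZ11b}. They start from the Fadell--Husseini index of a join $K$ of chessboard complexes. This index is computed in \cite{BMZ11a} from a mapping degree, a comparison of spectral sequences, and the behavior of the index under joins. The first proof then thickens $M$ and studies its deleted join, using an equivariant tubular neighborhood, a Mayer--Vietoris sequence and further spectral sequences. The second passes to deleted products by a lemma of Karasev and Schultz, and then invokes a coincidence theorem of Volovikov. For $M=\RR^d$ there are simpler proofs by degree \cite{VZ11,BMZ11a}; see also \cite{MTW12} for affine maps. These need a test map into a sphere, and a reduction to the coloring with class sizes $r-1,\dots,r-1,1$.

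\smallskip

In this paper we prove Theorem~\ref{thmMain} directly, by two short lemmas. The key observation is that the color-preserving permutations of $V$ form a group of order prime to $r$. Averaging over this group lets us replace $K$ by its quotient, whose homology is evident. No index, spectral sequence or degree computation for chessboard complexes is needed, and the coloring is never changed. The tools we quote are the K\"unneth formula and Poincar\'e duality, both without group actions.

\smallskip

Several ingredients come from earlier work. The configuration space $K$ is that of \cite{ZV92,BMZ15}. The closest precursor of Lemma~\ref{lemAverage} is due to Vre\'cica and \v{Z}ivaljevi\'c \cite[Section 5.2]{VZ11}, who project a chessboard complex to a skeleton of a simplex, and find the degree $\pm(r-1)!$ for the $r\times(r-1)$ board. The averaging map is the classical transfer \cite[Section III.2]{Bre72}; to our knowledge it has not been applied to this projection before. Lemma~\ref{lemBU} is a chain-level form of the Borsuk--Ulam theorems for maps to manifolds, which go back to Conner and Floyd \cite{CF64}; see also \cite{Nak70,Vol80}. Its proof follows the pattern of Dold's argument \cite{Dol83}, and, as in \cite{BMZ11b}, it uses the normal sphere at one point of the diagonal.

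\section{Proof}

We assume that Theorem~\ref{thmMain} fails for $f$, and in Section~\ref{secTest} we turn this into an equivariant chain map defined on the configuration space $K$. A contradiction is then reached in two steps:
\begin{compactitem}[$\bullet$]
\item By averaging, $K$ may be replaced by a complex $L$ with no reduced homology below dimension~$N$; see Section~\ref{secAverage}.
\item On a complex with this property the chain map cannot exist; see Section~\ref{secBU}.
\end{compactitem}

\smallskip

All chains and homology groups have coefficients in $\FF_r$. The group $\ZZ_r=\langle t\rangle$ acts by cyclic shifts on $[r]=\{1,\dots,r\}$ and on the factors of $r$-fold products. The word \emph{equivariant} refers to this group.

For a simplicial complex $X$, let $\cA(X)$ be its augmented oriented chain complex, \emph{graded by the number of vertices}. Thus $\cA_0(X)$ is spanned by the empty face $\emptyset$, and
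\[
H_k(\cA(X))=\wt H_{k-1}(X),\qquad \cA(X*X')=\cA(X)\otimes\cA(X').
\]
Let $\wh X=X*o$ be the cone over $X$ with apex $o$. The rule $\sigma\mapsto\sigma*o$ identifies $\cA(X)$ with the simplicial chain complex of the pair $(\wh X,X)$. Hence, if $\ZZ_r$ acts simplicially on $X$, an equivariant continuous map $\Phi:(\wh X,X)\to(Z,Z')$ induces an equivariant chain map to relative singular chains,
\[
\Phi_\#:\cA(X)\To\cC(Z,Z'),\qquad \Phi_\#(\emptyset)=\Phi(o).
\]
(To pass equivariantly from oriented to singular chains, subdivide barycentrically and order the vertices of each small simplex by the dimensions of the corresponding faces.)

\subsection{The configuration space and the test map}\label{secTest}

We may assume that $M$ is connected, orientable and without boundary. Indeed, attach an open collar to $\partial M$, and lift $f$ to the universal cover of the component that contains its image. Points with the same image under the lift also have the same image under $f$.

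Put $Y:=M\times\RR$, let $T:=\{(y,\dots,y):y\in Y\}$ be the diagonal of $Y^r$, and write
\[
\cD:=\cC(Y^r,\,Y^r\setminus T).
\]
The codimension of $T$ in $Y^r$ is $(d+1)(r-1)=N$.

The \emph{configuration space} $K$ is the simplicial complex on $V\times[r]$ with the faces
\[
(F_1\times\{1\})\cup\dots\cup(F_r\times\{r\}),
\]
where $F_1,\dots,F_r$ are pairwise disjoint rainbow faces, possibly empty. We realize its cone $\wh K$ in $(\RR^V)^r$ by placing the apex at $0$ and the vertex $(v,j)$ at the point $r\,e_v$ of the $j$th factor.

Regard $\Delta_N$ as the standard simplex in $\RR^V$, and choose a retraction $\rho:\RR^V\to\Delta_N$. Define
\[
g:\RR^V\To Y,\qquad g(x):=\Big(f(\rho(x)),\ \sum_{v\in V}x_v\Big).
\]
The \emph{test map} is
\[
\Phi:\wh K\To Y^r,\qquad \Phi(x_1,\dots,x_r):=(g(x_1),\dots,g(x_r)).
\]
It is equivariant, and it sends the apex to a point $q\in T$.

Suppose that a point $(x_1,\dots,x_r)$ in the face of $K$ given by $F_1,\dots,F_r$ is mapped to $T$. Then all $x_j$ have the same coordinate sum. These sums add up to $r$, so each equals $1$. Therefore $x_j\in F_j$ for all $j$, and $f(x_1)=\dots=f(x_r)$. We assumed that there are no such points. Thus $\Phi(K)$ avoids $T$, and we obtain an equivariant chain map
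\begin{equation}\label{eqTest}
\Phi_\#:\cA(K)\To\cD,\qquad \Phi_\#(\emptyset)=q\in T.
\end{equation}

\subsection{Averaging over the color classes}\label{secAverage}

We now record only which colors each $F_j$ uses. Let $L_i$ be the complex of all subsets of $[r]$ with at most $|C_i|$ elements, and let $L:=L_1*\dots*L_m$. So the vertex set of $L$ is $[m]\times[r]$, and its faces are
\begin{equation}\label{eqFace}
(\{1\}\times J_1)\cup\dots\cup(\{m\}\times J_m),\qquad J_i\subseteq[r],\quad |J_i|\le|C_i|.
\end{equation}

\begin{lemma}\label{lemAverage}
We have $H_k(\cA(L))=0$ for $k\le N$, and there is an equivariant chain map $s:\cA(L)\to\cA(K)$ with $s(\emptyset)=\emptyset$.
\end{lemma}

\begin{proof}
The complex $\cA(L_i)$ is the part of the exact complex $\cA(\Delta_{r-1})$ in degrees at most $|C_i|$, so it has homology only in degree $|C_i|$. By the K\"unneth formula, $\cA(L)=\bigotimes_i\cA(L_i)$ has homology only in degree $\sum_i|C_i|=N+1$.

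Let $\pi:K\to L$ be the equivariant simplicial map with $\pi(v,j):=(i,j)$ for $v\in C_i$. It is injective on every face, because the $F_j$ are rainbow. The group
\[
\Gamma:=\Sym(C_1)\times\dots\times\Sym(C_m)
\]
acts on $K$ by $\gamma(v,j):=(\gamma v,j)$. This action commutes with that of $\ZZ_r$, and $\pi\gamma=\pi$. A face of $K$ that maps onto the face \eqref{eqFace} is the same as a family of injections $J_i\to C_i$. Hence every face of $L$ has a lift, and $\Gamma$ permutes its lifts transitively.

Since $r$ is prime and $|C_i|\le r-1$, the order $|\Gamma|=\prod_i|C_i|!$ is invertible in $\FF_r$. For an oriented face $\sigma$ of $L$, choose an oriented face $\wt\sigma$ of $K$ with $\pi(\wt\sigma)=\sigma$, and put
\[
s(\sigma):=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma\,\wt\sigma .
\]
By transitivity, this does not depend on the choice of $\wt\sigma$. The terms of $\partial\wt\sigma$ are lifts of the terms of $\partial\sigma$, and $t\wt\sigma$ is a lift of $t\sigma$. So $s$ commutes with $\partial$ and with $t$. Finally, $s(\emptyset)=\emptyset$.
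\end{proof}

\subsection{A Borsuk--Ulam lemma for the manifold}\label{secBU}

We use Poincar\'e duality in the following standard form; see \cite[Sections VIII.7 and VIII.11]{Dol72}. Let $Z$ be an oriented topological manifold, and let $T\subseteq Z$ be a closed subset that is an oriented submanifold of codimension $N$, both without boundary. Then
\begin{equation}\label{eqDuality}
H_k(Z,Z\setminus T)\ \cong\ H_c^{\dim Z-k}(T)\ \cong\ H_{k-N}(T),
\end{equation}
naturally with respect to inclusions of open subsets of $Z$. For $Z=Y^r$ and the connected submanifold $T\cong Y$ this gives
\begin{equation}\label{eqD}
H_k(\cD)=0\quad\text{for }k<N,\qquad H_N(\cD)\cong\FF_r.
\end{equation}

\begin{lemma}\label{lemBU}
Let $L$ be a simplicial $\ZZ_r$-complex with $H_k(\cA(L))=0$ for $k\le N$, and let $q\in T$. Then there is no equivariant chain map $\varphi:\cA(L)\to\cD$ with $\varphi(\emptyset)=q$.
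\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists. We compare it with a ball that crosses $T$ at $q=(y,\dots,y)$.

\smallskip\noindent
\emph{The ball.}
Choose a chart $U\cong\RR^{d+1}$ of $Y$ with origin $y$. Then, equivariantly,
\[
U^r=(T\cap U^r)\oplus W^{d+1},\qquad\text{where } W:=\{x\in\RR^r: x_1+\dots+x_r=0\}.
\]
In each summand $W$ take the simplex with vertices $e_j-\frac1r(1,\dots,1)$, $j\in[r]$. The convex hull of these $d+1$ simplices is an $N$-ball around $0$ in $W^{d+1}$. It is the cone, with apex $0$, over the simplicial sphere $S:=(\partial\Delta_{r-1})^{*(d+1)}$. Its inclusion into $Y^r$ induces an equivariant chain map
\[
\psi:\cA(S)\To\cD,\qquad\psi(\emptyset)=q.
\]
Let $z\in\cA_N(S)$ be the fundamental cycle. The ball generates $H_N(U^r,U^r\setminus T)$, and $H_0(T\cap U^r)\to H_0(T)$ is an isomorphism. So the naturality of \eqref{eqDuality} gives $[\psi(z)]\ne0$ in $H_N(\cD)$.

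As $r$ is prime, no nontrivial shift preserves a nonempty proper subset of $[r]$. Hence $\ZZ_r$ permutes the nonempty faces of $S$ freely. For $k\ge1$, an equivariant map on $\cA_k(S)$ may therefore be prescribed arbitrarily on one oriented face from each orbit.

Put $\nu:=1+t+\dots+t^{r-1}$. Since $|\FF_r^\times|=r-1$, the group $\ZZ_r$ acts trivially on every one-dimensional $\FF_r$-vector space. In particular, $z$ is invariant, so it is a combination of orbit sums. Also, $\nu$ acts on $H_N(\cD)$ as multiplication by $r$. Thus
\begin{equation}\label{eqNorm}
z=\nu b\ \text{ for some } b\in\cA_N(S),\qquad\text{and}\qquad \nu\cdot H_N(\cD)=0.
\end{equation}

\smallskip\noindent
\emph{Mapping the sphere to $L$.}
We build an equivariant chain map $\alpha:\cA(S)\to\cA(L)$ degree by degree, starting with $\alpha(\emptyset):=\emptyset$. For an orbit representative $\sigma$ of degree $k$, $1\le k\le N$, the chain $\alpha(\partial\sigma)$ is a cycle. By the assumption on $L$ it is a boundary, and we choose $\alpha(\sigma)$ with $\partial\alpha(\sigma)=\alpha(\partial\sigma)$.

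Since $H_N(\cA(L))=0$, the cycle $\alpha(z)$ is a boundary as well. Hence the equivariant chain map $\theta:=\psi-\varphi\alpha$ satisfies
\begin{equation}\label{eqTheta}
\theta(\emptyset)=0\qquad\text{and}\qquad[\theta(z)]=[\psi(z)]\ne0.
\end{equation}

\smallskip\noindent
\emph{The comparison.}
In the same way we build equivariant maps $h:\cA_k(S)\to\cD_{k+1}$ for $k<N$, such that $\theta=\partial h+h\partial$ in these degrees. As $\theta(\emptyset)=0$, we can start with $h(\emptyset):=0$. Let $1\le k\le N$, and suppose that $h$ is defined in degrees below $k$. Then for every $c\in\cA_k(S)$ the chain
\[
w(c):=\theta(c)-h(\partial c)
\]
is a cycle, because $\partial w(c)=(\theta-\partial h)(\partial c)=h(\partial\partial c)=0$. If $k<N$, it is a boundary by \eqref{eqD}, and for each orbit representative $\sigma$ we choose $h(\sigma)$ with $\partial h(\sigma)=w(\sigma)$.

In degree $k=N$, we use $\partial z=0$, the equivariance of $w$, and \eqref{eqNorm} to get
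\[
[\theta(z)]=[w(z)]=[w(\nu b)]=\nu\,[w(b)]=0.
\]
This contradicts \eqref{eqTheta}.
\end{proof}

By \eqref{eqTest} and Lemma~\ref{lemAverage}, the composition $\Phi_\#\circ s:\cA(L)\to\cD$ is a chain map of the kind that Lemma~\ref{lemBU} excludes. Theorem~\ref{thmMain} follows. \qed

\section{Remarks}

The proof above is complete. We add that the method also yields the two variants of Theorem~\ref{thmMain} that are discussed in \cite{BMZ11b}.

\subsection{Prime powers}

Sober\'on \cite{Sob26} recently showed that Theorem~\ref{thmMain} fails for $r=4$ and $d\ge3$, even for affine maps to $\RR^d$. His examples have color classes of size $3$, over which one cannot average modulo $2$.

Without color constraints, the theorem holds for all prime powers $r=p^e$; see \cite{Vol96} and \cite[Section 3.2]{BMZ11b}. To recover this, use coefficients in $\FF_p$ and let $G=(\ZZ_p)^e$ act simply transitively on $[r]$. Sections~\ref{secTest} and~\ref{secAverage} carry over, now with $K=L$. The action on $S$ need not be free, so we replace the two inductions in Lemma~\ref{lemBU} by the usual Euler class argument.

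If a nonnegatively graded complex $E$ of $\FF_p[G]$-modules has no homology below degree $N$, then its equivariant cohomology satisfies $H^N_G(E)\cong\Hom_G(H_N(E),\FF_p)$, naturally in $E$; see \cite[Section VII.5]{Bro82}. So $H^N_G(\cA(L))=0$, and $\psi$ induces an isomorphism on $H_G^N$. Now consider the restriction $H^N_G(\cD)\to H^N(BG)$ to the fixed point $q$. It factors through $\varphi^*$, so it is zero. It also factors through $\psi^*$, so its image contains the Euler class of $W^{d+1}$. This representation has no nonzero fixed vector. Hence its Euler class is a product of nonzero elements of a polynomial subring of $H^*(BG)$, and we have a contradiction.

\subsection{Maps defined only on the rainbow faces}

Let $R=C_1*\dots*C_m$ be the complex of rainbow faces. The following strengthening of Theorem~\ref{thmMain} is obtained in \cite{BMZ11b} by the deleted-product route described in the introduction. It follows from our two lemmas as well, because they require only a chain map.

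\begin{theorem}[{\cite[Corollary 3.4]{BMZ11b}}]
The conclusion of Theorem~\ref{thmMain} holds for every continuous map $f:R\to M$.
\end{theorem}

\begin{proof}
Suppose that it fails for $f$. It suffices to construct a chain map as in \eqref{eqTest}.

Since $m(r-1)\ge N+1$, we have $m\ge d+2$, so $R$ is $d$-connected. In particular $R$ is simply connected, and we may normalize $M$ as in Section~\ref{secTest}. As $H_k(M)=0$ for $k>d$, the map $f$ induces the same map in homology as a constant map. Over a field, it follows that the chain map of $f$ extends to the simplicial chain complex $\cC(\wh R)$ of the cone, with the apex going to a point of $M$.

Place this extension in $M\times\{0\}$ and add the prisms $f(F)\times[0,1]$. The result is a chain map $\beta:\cC(\wh R)\to\cC(Y)$ that sends $o$ to a point of $M\times\{0\}$, and such that
\begin{compactitem}[$\bullet$]
\item $\beta(F)$ is supported in $f(F)\times\{1\}$, and
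\item $\beta(F*o)$ is supported in $(M\times\{0\})\cup(f(F)\times[0,1])$
\end{compactitem}
for all faces $F$ of $R$. The Eilenberg--Zilber shuffle product is associative and graded commutative. Composing it with $\beta^{\otimes r}$ thus gives an equivariant chain map $\cC(\wh R)^{\otimes r}\to\cC(Y^r)$.

Let $\cP$ be the subcomplex spanned by all $a_1\otimes\dots\otimes a_r$, where $F_1,\dots,F_r$ are pairwise disjoint faces of $R$, and either $a_j=F_j*o$ or $a_j=F_j\neq\emptyset$. Let $\cP'$ be spanned by those generators that have $a_j=F_j$ for some $j$. Then $\cP/\cP'=\cA(K)$, equivariantly.

If the support of the image of a generator of $\cP'$ contained a point $(y,\dots,y)$, then $y$ would lie in $M\times\{1\}$, and hence in $f(F_j)\times\{1\}$ for every $j$. This is excluded by assumption. So we obtain an equivariant chain map $\cA(K)\to\cD$ that sends $\emptyset$ to a point of $T$.
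\end{proof}

\end{document}
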